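\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\del}{del}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for very well-covered graphs]{Short proofs of vertex decomposability and of the regularity formula for very well-covered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mahmoudi, Mousivand, Crupi, Rinaldo, Terai and Yassemi proved that a Cohen-Macaulay very well-covered graph is vertex decomposable, and that for every very well-covered graph $G$ the regularity of $R/I(G)$ is the largest number of pairwise 3-disjoint edges of $G$. We give short proofs of both theorems. The regularity formula follows by induction from one exact sequence, attached to an arbitrary edge of a perfect matching, with no reduction to the Cohen-Macaulay case. Vertex decomposability follows by showing that a vertex of minimum degree is a leaf.
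\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph, let $k$ be a field, and let $R=k[V(G)]$ be the polynomial ring whose variables are the vertices of $G$. The edge ideal $I(G)\subseteq R$ is generated by the products $uv$ of adjacent vertices. It is the Stanley-Reisner ideal of the complex $\Delta_G$ of independent sets of $G$. One calls $G$ Cohen-Macaulay, pure shellable or pure vertex decomposable when $\Delta_G$ has that property. Edges are pairwise 3-disjoint if they form an induced matching, and $a(G)$ denotes the largest number of such edges.

The graph $G$ is \emph{very well-covered} if it has no isolated vertex and each maximal independent set has $|V(G)|/2$ elements. Unmixed bipartite graphs without isolated vertices are examples. For these, Van Tuyl \cite{VT} showed that Cohen-Macaulayness implies vertex decomposability, and Kummini \cite{Ku} showed that $\reg(R/I(G))=a(G)$. After work of Crupi, Rinaldo and Terai \cite{CRT} on shellability, Mahmoudi et al.\ \cite{M} extended both results as follows.

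\begin{thmA}
For a very well-covered graph $G$, the following are equivalent:
\begin{itemize}
\item[(1)] $G$ is Cohen-Macaulay;
\item[(2)] $G$ is pure shellable;
\item[(3)] $G$ is pure vertex decomposable.
\end{itemize}
\end{thmA}

\begin{thmB}
Every very well-covered graph $G$ satisfies $\reg(R/I(G))=a(G)$.
\end{thmB}

The proof of Theorem A in \cite{M} starts from the classification in \cite{CRT} of the Cohen-Macaulay members of the class by an ordered perfect matching. The proof of Constantinescu and Varbaro \cite[Theorem 2.3]{CV2} starts from a similar classification in \cite{CV1}. Theorem B is first proved in \cite{M} for Cohen-Macaulay graphs, using Alexander duality. The general case is then reached by contracting the strong components of a semidirected graph, describing the associated primes by antichains, and adapting an argument of Kummini to compare the two regularities. Later treatments give more information, by way of a structure theorem and local cohomology \cite{KPTY} or of explicit resolutions of cover ideals \cite{KTY,CF,MT}. Woodroofe \cite{W} reproved Kummini's theorem with co-chordal covers, and showed that this method does not extend to very well-covered graphs.

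The proofs given here need no classification, ordering, auxiliary graph or duality, and neither theorem is used to prove the other. Favaron \cite{F} showed that $G$ has a perfect matching such that, for each of its edges $xx'$, all neighbors of $x$ are adjacent to all neighbors of $x'$. For $I=I(G)$ this says that
\[
I=\bigl(I+(N(x))\bigr)\cap\bigl(I+(N(x'))\bigr).
\]
Up to isolated vertices, Favaron's property survives the deletion of any union of neighborhoods. So induction applies to both ideals on the right and to their sum, and this proves Theorem B. For Theorem A, the same property gives a leaf directly. We include a proof of the part of Favaron's theorem that is needed. Thus we rely only on Hall's marriage theorem and on the textbook facts stated in Section 2.

Several ingredients have precedents. Special cases of the deletion property (Lemma \ref{lem:delete}) occur in the proofs of \cite[Theorem 3.1]{M} and \cite[Theorem 2.3]{CV2}, and in \cite[Section 3]{JS}. Connectedness in codimension one is used to recognize Cohen-Macaulay graphs in \cite{CRT,CV1,HH}, and the induction on a leaf in Section 3 is that of \cite{VT,M}. The intersection above is the algebraic form of a Mayer-Vietoris decomposition that Civan and Singh \cite{CS} use at a bisimplicial edge of a bipartite graph. A related decomposition into two cones, which also gains one edge of an induced matching, is one case in the proof of a homology bound of Dupont Garc\'ia and Mart\'inez-Bernal \cite[Theorem 4.1, Case 1b]{DM}. What we add, and have not seen elsewhere, is that this decomposition and the deletion property together already prove Theorem B, and that a minimum degree argument can replace the classification in Theorem A.

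\section{Basic definitions and notation}

We write $N(v)$ for the set of neighbors of a vertex $v$. For $S\subseteq V(G)$ we put $N(S)=\bigcup_{s\in S}N(s)$; this set may meet $S$. For $U\subseteq V(G)$, the subgraph induced on $V(G)\setminus U$ is $G\setminus U$, and $(U)$ is the ideal of $R$ generated by $U$.

The link and the deletion of a vertex $v$ of a simplicial complex $\Delta$ are
\[
\lk_\Delta(v)=\{F\in\Delta : v\notin F,\ F\cup\{v\}\in\Delta\},\qquad
\del_\Delta(v)=\{F\in\Delta : v\notin F\}.
\]
The complex $\Delta$ is \emph{vertex decomposable} if it is a simplex (possibly $\{\emptyset\}$), or if for some vertex $v$ both of these complexes are vertex decomposable and every facet of $\del_\Delta(v)$ is a facet of $\Delta$. We use the following standard facts about arbitrary complexes.

\begin{lem}\label{lem:CM}
\textup{(a)} A pure vertex decomposable complex is shellable \cite{PB}, and a pure shellable complex is Cohen-Macaulay \cite[Theorem 5.1.13]{BH}.

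\textup{(b)} Links in a Cohen-Macaulay complex are Cohen-Macaulay \cite[Corollary 8.1.8]{HH}. So is a cone over such a complex, since coning adjoins a variable to the ring.

\textup{(c)} Any two facets of a Cohen-Macaulay complex are joined by a sequence of facets, each obtained from the previous one by exchanging a single vertex \cite[Lemma 9.1.12]{HH}.
\end{lem}

The regularity of a finitely generated graded module $M$ is
$\reg M=\max\{j-i:\beta_{i,j}(M)\neq0\}$. An exact sequence $0\to A\to B\to C\to0$ of such modules gives
\begin{equation}\label{eq:ses}
\reg A\leq\max\{\reg B,\ \reg C+1\};
\end{equation}
see \cite[Corollary 20.19]{E}. We abbreviate $\reg(R/I(G))$ to $\reg G$. For $U\subseteq V(G)$,
\begin{equation}\label{eq:vars}
\reg\bigl(R/(I(G)+(U))\bigr)=\reg(G\setminus U),
\end{equation}
because the minimal resolution of this module is the tensor product of that of the edge ring of $G\setminus U$ with the Koszul complex on $U$, which is linear.

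\begin{lem}[{Katzman \cite[Lemma 2.2]{K}}]\label{lem:lower}
The inequality $\reg G\geq a(G)$ holds for all graphs.
\end{lem}

\begin{proof}
Let $W$ be the vertex set of $a=a(G)$ pairwise 3-disjoint edges. The restriction of $\Delta_G$ to $W$ is a join of $a$ zero-spheres, hence an $(a-1)$-sphere. Hochster's formula \cite[Theorem 5.5.1]{BH} states that $\beta_{i,j}(R/I(G))$ is the sum of $\dim_k\widetilde H_{j-i-1}(\Delta_G|_U;k)$ over the $j$-element sets $U$. Thus $\beta_{a,2a}(R/I(G))\neq0$.
\end{proof}

Both inductions will run over the following class, in which isolated vertices are allowed.

\begin{defn}
A \emph{pairing} of $G$ is an involution $v\mapsto v'$ of the set of non-isolated vertices such that, for each such $v$, the pair $vv'$ is an edge and
\begin{equation}\tag{P}\label{eq:P}
\text{every neighbor of $v$ is adjacent to every neighbor of $v'$.}
\end{equation}
\end{defn}

The next result is due to Favaron \cite{F}, and the inequality in its proof to Berge \cite{B}. The argument is classical.

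\begin{prop}\label{prop:pairing}
A very well-covered graph has a pairing.
\end{prop}

\begin{proof}
Let $|V(G)|=2n$. We first show, by induction on $|S|$, that $|S|\leq|N(S)|$ for every independent set $S$. If $S\neq\emptyset$, choose a maximal independent set $F$ containing a vertex of $N(S)$. Then $S\cap F\neq S$, so
\[
|S\cap F|\leq|N(S\cap F)|\leq|N(S)\setminus F|.
\]
The set $(F\setminus N(S))\cup S$ is independent, so it has at most $n=|F|$ elements. This means that $|S\setminus F|\leq|N(S)\cap F|$. Adding the two inequalities gives $|S|\leq|N(S)|$.

By Hall's theorem, a maximal independent set can therefore be matched into its complement. The matching has $n$ edges, so it is perfect; let $v'$ be the partner of $v$. Every maximal independent set has $n$ elements, at most one on each matching edge, and hence meets every matching edge. If $u\in N(v)$ and $w\in N(v')$ were equal or non-adjacent, a maximal independent set containing $\{u,w\}$ would miss the edge $vv'$. This proves \eqref{eq:P}.
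\end{proof}

\begin{lem}\label{lem:delete}
If $G$ has a pairing and $S\subseteq V(G)$, then $H=G\setminus N(S)$ has a pairing.
\end{lem}

\begin{proof}
Let $v$ be a non-isolated vertex of $H$. If $v'$ were adjacent to some $s\in S$, then \eqref{eq:P} would give $N(v)\subseteq N(s)$, and $v$ would be isolated in $H$. So $v'$ is a vertex of $H$, and it is not isolated there, being adjacent to $v$. Since \eqref{eq:P} passes to induced subgraphs, the pairing of $G$ restricts to a pairing of $H$.
\end{proof}

\section{The Cohen-Macaulay case}

In this section we find a leaf and deduce Theorem A.

\begin{lem}\label{lem:leaf}
Let $G$ be a Cohen-Macaulay graph with a pairing, and let $x$ have minimum degree among its non-isolated vertices. Then $N(x)=\{x'\}$.
\end{lem}

\begin{proof}
Let $y\in N(x)$. Applying \eqref{eq:P} to the edge $yy'$ gives $N(y')\subseteq N(x)$, so $N(y')=N(x)$ by the choice of $x$. A vertex lies in a facet of $\Delta_G$ exactly when it has no neighbor in that facet. Hence $x$ and $y'$ lie in the same facets.

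Some facet contains $x$, and a facet containing $y$ does not. By Lemma \ref{lem:CM}(c), there are facets $F_1,F_2$ with $F_1\setminus F_2=\{x\}$. Then also $y'\in F_1\setminus F_2$. Thus $y'=x$, that is, $y=x'$.
\end{proof}

\begin{thm}\label{thm:vd}
A Cohen-Macaulay graph $G$ with a pairing is vertex decomposable.
\end{thm}

\begin{proof}
We use induction on $|V(G)|$. If $G$ has no edge, then $\Delta=\Delta_G$ is a simplex. Otherwise Lemma \ref{lem:leaf} gives a vertex $x$ with $N(x)=\{x'\}$.

The complex $\del_\Delta(x')$ is the independence complex of $G\setminus N(x)$, and it is the cone with apex $x$ over $\lk_\Delta(x)$. The complex $\lk_\Delta(x')$ is the independence complex of $G\setminus N(x')$ with its isolated vertex $x'$ removed. Both graphs have pairings by Lemma \ref{lem:delete} and are Cohen-Macaulay by Lemma \ref{lem:CM}(b). By induction, both complexes are vertex decomposable. Finally, each facet of $\del_\Delta(x')$ contains $x$, so it cannot be extended by $x'$ and is a facet of $\Delta$.
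\end{proof}

\begin{proof}[Proof of Theorem A]
The complex $\Delta_G$ is pure by hypothesis. Proposition \ref{prop:pairing} and Theorem \ref{thm:vd} give $(1)\Rightarrow(3)$, and Lemma \ref{lem:CM}(a) gives $(3)\Rightarrow(2)\Rightarrow(1)$.
\end{proof}

\section{Regularity in the unmixed case}

This section does not use Section 3. By Proposition \ref{prop:pairing}, the following statement contains Theorem B.

\begin{thm}\label{thm:reg}
If $G$ has a pairing, then $\reg G=a(G)$.
\end{thm}

\begin{proof}
In view of Lemma \ref{lem:lower}, we prove $\reg G\leq a(G)$, by induction on $|V(G)|$. If $G$ has no edge, both sides are $0$. Otherwise take any non-isolated vertex $x$, and put
\[
I=I(G),\qquad J_1=I+(N(x)),\qquad J_2=I+(N(x')).
\]
A monomial of $J_1\cap J_2$ outside $I$ would be divisible by a neighbor $u$ of $x$ and by a neighbor $w$ of $x'$. But $uw$ is an edge by \eqref{eq:P}, so the monomial would lie in $I$ after all. Hence $I=J_1\cap J_2$, and there is an exact sequence
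\[
0\longrightarrow R/I\longrightarrow R/J_1\oplus R/J_2\longrightarrow R/(J_1+J_2)\longrightarrow0.
\]
Let $G_1=G\setminus N(x)$, $G_2=G\setminus N(x')$ and $G_3=G\setminus N(\{x,x'\})$. These graphs have fewer vertices than $G$, and they have pairings by Lemma \ref{lem:delete}. So \eqref{eq:ses}, \eqref{eq:vars} and induction give
\[
\reg G\leq\max\{\reg G_1,\ \reg G_2,\ \reg G_3+1\}\leq\max\{a(G_1),\ a(G_2),\ a(G_3)+1\}.
\]
As $G_1$ and $G_2$ are induced subgraphs, $a(G_1)$ and $a(G_2)$ are at most $a(G)$. The graph $G_3$ contains neither $x$ nor $x'$ nor any of their neighbors, so the edge $xx'$ can be added to any set of pairwise 3-disjoint edges of $G_3$. Thus $a(G_3)+1\leq a(G)$, and therefore $\reg G\leq a(G)$.
\end{proof}

\begin{rem}
The proofs of Lemma \ref{lem:delete} and Theorem \ref{thm:reg} never use that $v\mapsto v'$ is an involution. They need only that each non-isolated vertex $v$ has some neighbor $v'$ satisfying \eqref{eq:P}. This is the \emph{weak square condition} considered in \cite{CV1}. Hence $\reg G=a(G)$ for every graph satisfying that condition, whether or not it is well-covered. The bipartite case is \cite[Theorem 4.10]{CV1}.
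\end{rem}

\end{document}
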